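\documentclass[oneside, 12pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\fp}{\operatorname{f.p.}}

\begin{document}

\title[Best constants for Bergman projections]
{Best constants for Bergman projections and the failure of Liu's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_\alpha$ be the Bergman projection of the unit disk with the standard weight of order $\alpha>-1$. Liu, and Liu, Per\"al\"a and Zhou, conjectured a formula for its $L^p$-norm which would extend the Hollenbeck--Verbitsky theorem on the Riesz projection to Bergman spaces. We disprove it. For the classical projection $P_0$ the formula fails for all $p\ne2$ in a neighbourhood of $2$. For every $p\neq 2$ it fails when $\alpha$ is close to $-1$, and the norms of $P_\alpha$ do not even converge to the norm of the Riesz projection. We also find the exact asymptotic of the norm of $P_0$ for large $p$: it equals $\frac p2+O(\log p)$.
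\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbf U$ be the unit disk, $\mathbf T$ the unit circle and $\mathbf H$ the upper half-plane. We write $dA$ for the area measure, and integrals over $\mathbf T$ are taken with respect to normalized arc length. Throughout, $1<p<\infty$ and $q=\frac p{p-1}$.

The Riesz projection $P_+$ deletes the negative Fourier coefficients of a function on $\mathbf T$. Hollenbeck and Verbitsky \cite{HV.JFA}, confirming a conjecture of Gohberg and Krupnik, proved that
\begin{equation*}
\|P_+\|_{L^p(\mathbf T)\to L^p(\mathbf T)}=\frac1{\sin\frac\pi p}.
\end{equation*}
Sharp inequalities involving both $P_+$ and $I-P_+$ were then studied in \cite{HV.OTAA, MM, MEL}. In \cite{MM} Melentijevi\'c and Markovi\'c also carry Riesz's inequality for conjugate functions over to weighted Bergman spaces. Here we consider the best constant for the projection onto these spaces.

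For $\alpha>-1$ put $dA_\alpha=\frac{\alpha+1}\pi(1-|z|^2)^\alpha dA$ and
\begin{equation*}
P_\alpha f(z)=\int_{\mathbf U}\frac{f(w)}{(1-z\overline w)^{2+\alpha}}\,dA_\alpha(w).
\end{equation*}
This is the orthogonal projection of $L^2(dA_\alpha)$ onto its subspace of analytic functions, and it is bounded on $L^p(dA_\alpha)$ \cite{FR}. Denote its norm there by $C_{\alpha,p}$. By duality $C_{\alpha,p}=C_{\alpha,q}$.

Zhu \cite{ZHU} found the order of growth of these constants in $p$. Dostani\'c \cite{DOST} proved that $C_{0,p}\le\pi/\sin\frac\pi p$. Liu \cite{LIU} for $\alpha=0$, and Liu, Per\"al\"a and Zhou \cite{LPZ} in general, proved that
\begin{equation}\label{EQ.LIU}
C_{\alpha,p}\ge L_{\alpha,p}:=\frac{\Gamma\left(\frac{2+\alpha}p\right)\Gamma\left(\frac{2+\alpha}q\right)}{\Gamma^2\left(\frac{2+\alpha}2\right)},
\end{equation}
and conjectured that equality holds. As $\alpha\to-1$, the measure $dA_\alpha$ tends to arc length and $L_{\alpha,p}$ tends to $1/\sin\frac\pi p$. The conjecture is therefore the Bergman space form of the Hollenbeck--Verbitsky theorem. We are not aware of an earlier counterexample.

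Our main result concerns the classical Bergman projection. Note that
\begin{equation*}
L_{0,p}=\Gamma\left(\tfrac2p\right)\Gamma\left(\tfrac2q\right)=1+\frac{\pi^2}{24}(p-2)^2+O(|p-2|^3).
\end{equation*}

\begin{theorem}\label{TH.1}
We have
\begin{equation}\label{EQ.MAIN}
\liminf_{p\to2}\frac{C_{0,p}-1}{(p-2)^2}>\frac{\pi^2}{24}.
\end{equation}
In particular, $C_{0,p}>\Gamma(\frac2p)\Gamma(\frac2q)$ for all $p\ne2$ sufficiently close to $2$.
\end{theorem}

With weights, the conjecture fails for every exponent other than $2$, and it predicts the wrong limit.

\begin{theorem}\label{TH.2}
For every $p\ne2$ we have
\begin{equation*}
\liminf_{\alpha\to-1}C_{\alpha,p}>\frac1{\sin\frac\pi p}.
\end{equation*}
In particular, $C_{\alpha,p}>L_{\alpha,p}$ for all $\alpha$ sufficiently close to $-1$.
\end{theorem}

For large $p$ the bounds of Liu and Dostani\'c differ by a factor $2$. We show that Liu's bound is asymptotically exact.

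\begin{theorem}\label{TH.3}
As $p\to\infty$ we have $C_{0,p}=\frac p2+O(\log p)$.
\end{theorem}

On functions of the first coordinate alone, the Cauchy--Szeg\H o projection of the unit sphere of $\mathbf C^2$ acts as $P_0$, and surface measure projects to $dA_0$. So the corresponding formula fails in several variables too.

\begin{corollary}
For $p\neq2$ close to $2$, the $L^p$-norm of the Cauchy--Szeg\H o projection of the unit ball in $\mathbf C^2$ exceeds $\Gamma(\frac2p)\Gamma(\frac2q)$.
\end{corollary}

The bound \eqref{EQ.LIU} comes from a power function with one boundary singularity. To prove Theorem \ref{TH.1} we split this singularity into six. The resulting gain or loss has a closed form in logarithms and dilogarithms, and for our choice it is a gain. The only numerical step is the evaluation of this closed form to three decimals. The exact value of $C_{0,p}$ remains unknown, and our results leave open whether $C_{0,p}=L_{0,p}$ for large $p$.

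\section{Lower estimates of the constants $C_{0,p}$}

For $g$ analytic in $\mathbf H$ and a complex function $\phi$ put
\begin{equation*}
I(g,\phi)=-2\Re\left(g\,\overline{g'/g}\;\overline\phi\right)-\frac14|\nabla\phi|^2-\frac{\pi^2}3|g|^2 .
\end{equation*}

\begin{lemma}\label{LE.EXP}
Let $g$ be analytic in $\mathbf H$, with $g'\in L^1(\mathbf H)$ and $g\in L^p(\mathbf H)$ for all $p$ near $2$. Let $\phi$ be continuous on $\overline{\mathbf H}\cup\{\infty\}$ and zero on the boundary, with $\nabla\phi\in L^2(\mathbf H)$. If $\int_{\mathbf H}I(g,\phi)\,dA>0$, then \eqref{EQ.MAIN} holds.
\end{lemma}

\begin{proof}
Truncating and mollifying, we can approximate $\phi$ uniformly and in the Dirichlet norm. So we may assume that $\phi\in C_c^\infty(\mathbf H)$. Put $h=\partial\phi$. We have $\overline\partial(g\log|g|^2)=g\,\overline{g'/g}$ and $\int|h|^2=\frac14\int|\nabla\phi|^2$. Hence the assumption means that
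\begin{equation*}
J:=2\Re\int_{\mathbf H} g\log|g|^2\,\overline h\,dA-\int_{\mathbf H}|h|^2dA>\frac{\pi^2}3\|g\|_2^2 .
\end{equation*}

Let $t=\frac{p-2}2$. On any disk $D\subset\mathbf H$ which contains the support of $\phi$, the function $h$ is orthogonal to analytic functions. So the Bergman projection of $D$ maps $g-th$ to $g$. This projection has norm $C_{0,p}$. Exhausting $\mathbf H$ by disks we obtain
\begin{equation*}
C_{0,p}\ge\|g\|_{L^p(\mathbf H)}/\|g-th\|_{L^p(\mathbf H)} .
\end{equation*}
By Taylor's formula,
\begin{equation*}
\|g-th\|_p^p-\|g\|_p^p=-pt\Re\int|g|^{2t}g\overline h\,dA+t^2\int|h|^2dA+o(t^2).
\end{equation*}
Dominated convergence applies here, since the remainder is $O(t^2(1+|g|^{p-2}))$ on the support of $\phi$, and small negative powers of $|g|$ are integrable there. As $\int g\overline h=0$ and $|g|^{2t}g=g+tg\log|g|^2+o(t)$ uniformly on that support, the right side equals $-t^2J+o(t^2)$. Therefore
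\begin{equation*}
C_{0,p}\ge1+\frac{(p-2)^2}8\left(\frac J{\|g\|_2^2}+o(1)\right). \qedhere
\end{equation*}
\end{proof}

We now pass to functions with poles on the boundary. Let
\begin{equation*}
g(z)=\sum_{j=1}^N\frac{c_j}{z-a_j},\qquad c_\infty=\sum_{j=1}^Nc_j\neq0,
\end{equation*}
with real $a_j$ and real $c_j\neq0$. Near $a_j$ write $z=a_j+ire^{i\vartheta}$, and near $\infty$ write $z=ire^{i\vartheta}$, where $|\vartheta|\le\frac\pi2$. Call $\phi$ \emph{admissible} if the following conditions hold.
\begin{itemize}
\item Away from the points $a_j$ and $\infty$, it is continuous on $\overline{\mathbf H}$, vanishes on $\mathbf R$ and has finite Dirichlet integral.
\item Near $a_j$, the function $\phi-2c_j(\frac{\pi^2}4-\vartheta^2)$ is $O(r^{1/2})$, with gradient $O(r^{-1/2})$.
\item Near $\infty$, the function $\phi-2c_\infty(\frac{\pi^2}4-\vartheta^2)$ is $O(r^{-1/2})$, with gradient $O(r^{-3/2})$.
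\end{itemize}

\begin{lemma}\label{LE.POLES}
Let $\phi$ be admissible. Then the limit
\begin{equation*}
\mathcal I=\lim_{\delta\to0}\int_{\{z\in\mathbf H:\ |z|<1/\delta,\ |z-a_j|>\delta\ \forall j\}}I(g,\phi)\,dA
\end{equation*}
exists. If
\begin{equation*}
\mathcal E:=\mathcal I+\frac{\pi^3}3\Big(c_\infty^2-\sum_{j=1}^Nc_j^2\Big)>0,
\end{equation*}
then \eqref{EQ.MAIN} holds.
\end{lemma}

\begin{proof}
Put $k(z)=\sum_j\log(-i(z-a_j))-(N+1)\log(1-iz)$, and let
\begin{equation*}
g_\varepsilon=ge^{\varepsilon k},\qquad \phi_\varepsilon=\phi e^{\varepsilon\Re k}.
\end{equation*}
For $\varepsilon>0$ this pair has the regularity required in Lemma \ref{LE.EXP}.

The function $\Im k$ is bounded. Near $a_j$ we have $\Re k=\log r+k_j+O(r)$ with a constant $k_j$, and
\begin{equation*}
g\,\overline{g_\varepsilon'/g_\varepsilon}=-(1-\varepsilon)c_jr^{-2}+O(r^{-1}).
\end{equation*}
Hence, uniformly for small $\varepsilon\ge0$, the function $I(g_\varepsilon,\phi_\varepsilon)$ equals
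\begin{equation*}
e^{2\varepsilon k_j}r^{2\varepsilon-2}\left[c_j^2\left((1-\varepsilon)(\pi^2-4\vartheta^2)-4\vartheta^2-\frac{\pi^2}3\right)+O(\varepsilon^2)+O(r^{1/2})\right].
\end{equation*}
The integral of the main term in the bracket with respect to $\vartheta$ is $-\frac23\pi^3c_j^2\varepsilon$. Near $\infty$ there is the same formula with $c_\infty$, $-\varepsilon$, $r^{-1/2}$ and $0$ in place of $c_j$, $\varepsilon$, $r^{1/2}$ and $k_j$.

Taking $\varepsilon=0$ we see that $\mathcal I$ exists. As $\varepsilon\to0+$, the integral over the half-disk $|z-a_j|<\delta$ is $-\frac{\pi^3}3c_j^2+O(\delta^{1/2})+o(1)$. The integral over $|z|>1/\delta$ is $\frac{\pi^3}3c_\infty^2+O(\delta^{1/2})+o(1)$. Thus $\int_{\mathbf H}I(g_\varepsilon,\phi_\varepsilon)\,dA\to\mathcal E$, and Lemma \ref{LE.EXP} applies for small $\varepsilon$.
\end{proof}

The proof shows that $\mathcal I$ is unchanged if the excluded half-disks have unequal radii or are deformed by $o(1)$ times their radius.

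\section{Asymptotic of the constants $C_{0,p}$ as $p\to\infty$ and the proof of Theorem \ref{TH.3}}

Since $L_{0,p}=\frac p2+O(1)$, only the upper bound is needed. Let
\begin{equation*}
S\mu(z)=-\frac1\pi\,\mathrm{p.v.}\int_{\mathbf C}\frac{\mu(w)}{(z-w)^2}\,dA(w)
\end{equation*}
be the Beurling transform. We use the theorem of \cite{BEURLING}, conjectured by Iwaniec, that the norm of $S$ on $L^p(\mathbf C)$ equals $p-1$ for $p\ge2$. We gain the factor $\frac12$ by a reflection, an idea from Smirnov's work on quasicircles \cite{SMIRNOV}. For related estimates of $P_0$ on bounded functions see Hedenmalm \cite{HED}. In this section $p\ge2$ and $c$ denotes absolute constants.

For $f\in L^p(\mathbf U)$ put
\begin{equation*}
\mu(w)=w^2\overline{f(w)}\quad(|w|<1),\qquad \mu(w)=\overline w^{-2}f(1/\overline w)\quad(|w|>1).
\end{equation*}
Then $\|\mu\|_p^p\le2\|f\|_p^p$. A change of variables shows that, in $\mathbf U$, the transform of the outer part of $\mu$ is $-P_0f$.

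Let $\mathcal Ah(z)$ be the mean of $h$ over the disk $B_z$ with centre $z$ and radius $\frac12(1-|z|)$. The operator $\mathcal A$ fixes analytic functions. It is a contraction on $L^\infty(\mathbf U)$ and is bounded on $L^1(\mathbf U)$, so its norm on $L^p(\mathbf U)$ is at most $c^{1/p}$. The mean over $B_z$ of the kernel of $S$ is zero for $w\in B_z$, and is $-\pi^{-1}(z-w)^{-2}$ otherwise. Therefore
\begin{equation*}
2\Re P_0f(z)=-\mathcal AS\mu(z)+\frac1\pi\int_{\mathbf U}
\left(\frac1{D^2}-\frac{w^2\,\mathbf 1_{w\notin B_z}}{(z-w)^2}\right)\overline{f(w)}\,dA(w),
\end{equation*}
where $D=1-\overline zw$.

We have $|z-w|\le|D|$ and $(z-w)-wD=(z-w)D-(1-|z|^2)w$. Also $|D|\le5|z-w|$ if $w\notin B_z$, and $|D|\le\frac32(1-|z|^2)$ if $w\in B_z$. So the modulus of the last kernel is at most
\begin{equation*}
c\left(\frac1{|D|}+\frac{1-|z|^2}{|D|^3}\right).
\end{equation*}
By the Forelli--Rudin estimates \cite{FR}, this kernel defines an operator bounded on $L^\infty$ and on $L^2$, hence on $L^p$ uniformly in $p\ge2$. It follows that
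\begin{equation*}
\|\Re P_0f\|_p\le\left(\tfrac12c^{1/p}(p-1)+c\right)\|f\|_p\le\left(\frac p2+c\right)\|f\|_p .
\end{equation*}
Apply this to $e^{it}f$, raise to the power $p$ and average in $t$. Since the mean of $|\cos t|^p$ is at least $cp^{-1/2}$, we get
\begin{equation*}
C_{0,p}\le(cp)^{\frac1{2p}}\left(\frac p2+c\right)=\frac p2+O(\log p). \qed
\end{equation*}

\section{Proof of Theorem \ref{TH.1}}

\subsection{An explicit potential}
Let $X_1<\dots<X_n$, and let $c_j$, $m_j$ be real numbers. For $w\in\mathbf H$ put $\ell_j(w)=\log(w-X_j)-i\pi$. This function is real to the left of $X_j$. Let
\begin{equation*}
K=\sum_j c_j\ell_j=U+iV,\qquad L=\sum_j m_j\ell_j=u+iv .
\end{equation*}
Define the numbers
\begin{align*}
U_j&=\sum_{k\ne j}c_k\log|X_j-X_k|,& V_j&=-\pi\Big(\sum_{k<j}c_k+\frac{c_j}2\Big),\\
u_j&=\sum_{k\ne j}m_k\log|X_j-X_k|,& v_j&=-\pi\Big(\sum_{k<j}m_k+\frac{m_j}2\Big),\\
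\rho_j&=c_ju_j-m_jU_j,& \beta_j&=-c_jv_j-m_jV_j .
\end{align*}
Note that $\sum\rho_j=0$. Put $R=\sum\rho_j\ell_j$ and $B=\sum\beta_j\ell_j$. Let $\Lambda$ be a primitive of $K\,dL-L\,dK+dR$ which is real on $(-\infty,X_1)$, and set
\begin{equation*}
\phi_0=2(Vv+\Im B)+i(Vu-Uv-\Im R-\Im\Lambda).
\end{equation*}

We will use the Rogers dilogarithm (see \cite{ZAGIER})
\begin{equation*}
\mathcal L(t)=\sum_{k\ge1}\frac{t^k}{k^2}+\frac12\log t\,\log(1-t),\qquad 0<t<1 .
\end{equation*}
For $i<j<k$ write $\mathcal L_{ijk}=\mathcal L\big(\frac{X_j-X_i}{X_k-X_i}\big)$. Put
\begin{equation*}
\Lambda_j=2\sum_{i<k}(c_im_k-c_km_i)\lambda_{ik}(j),\qquad
\lambda_{ik}(j)=\begin{cases}
-\mathcal L_{jik},& j<i,\\
0,& j=i,\\
\mathcal L_{ijk},& i<j<k,\\
-\pi^2/12,& j=k,\\
-\mathcal L_{ikj}-\pi^2/6,& j>k.
\end{cases}
\end{equation*}

Finally, let $\mathbf H_\delta=\{w\in\mathbf H:|w|<1/\delta,\ |w-X_j|>\delta\ \forall j\}$. If a quantity equals a polynomial in $\log\delta$ plus $o(1)$ as $\delta\to0$, we call the constant term of the polynomial its finite part, denoted $\fp$

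The next lemma is the key step. Its proof is given in Section \ref{SEC.PROOF}.

\begin{lemma}\label{LE.KEY}
\emph{(a)} We have $\partial\overline\partial\phi_0=K'\overline{L'}$ in $\mathbf H$, and $\phi_0=0$ on $\mathbf R\setminus\{X_1,\dots,X_n\}$. For $w=X_j+ire^{i\vartheta}$ and small $r$,
\begin{equation*}
\phi_0=2c_jm_j\left(\vartheta^2-\tfrac{\pi^2}4\right)+O(r|\log r|),
\end{equation*}
and the gradient of the error is $O(|\log r|)$. The same holds at $\infty$ in the local coordinate $-1/w$, with $\sum c_j$ and $\sum m_j$ in place of $c_j$ and $m_j$.

\emph{(b)} We have
\begin{equation*}
\begin{split}
\fp\frac1{4\pi}\int_{\mathbf H_\delta}|\nabla\phi_0|^2dA={}&\sum_j\rho_j\Lambda_j+\sum_j\beta_j(v_jU_j+V_ju_j)\\
&+\sum_{i\ne j}\beta_i\beta_j\log|X_i-X_j|-\frac{\pi^2}6\sum_jc_jm_j(m_jU_j+c_ju_j).
\end{split}
\end{equation*}
\end{lemma}

\subsection{The test functions}
Let
\begin{equation*}
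G(w)=\frac{\left(w+\frac1{25}\right)\left(w-\frac9{100}\right)}{\left(w-\frac1{81}\right)\left(w-\frac19\right)(w-1)},\qquad g(z)=2zG(z^2).
\end{equation*}
We apply Lemma \ref{LE.KEY} with $K'=G$ and $L'=\frac1{2w}+\frac{G'}G$. Thus $n=6$, the points $X_j$ and the multiplicities $m_j$ are as in Table \ref{TAB}, and the nonzero residues are exactly
\begin{equation*}
c_3=-0.04167125,\qquad c_5=-0.0363375,\qquad c_6=1.07800875 .
\end{equation*}
Here $\sum c_j=1$, $\sum m_j=-\frac12$, $\beta_1=\beta_2=0$ and $\sum\beta_j=-\frac\pi2$. Put $x_j=\sqrt{X_j}$ for $j\geq3$. The function $g$ has six poles $\pm x_3,\pm x_5,\pm x_6$, with residue $c_j$ at $\pm x_j$, and $c_\infty=2$.

In the first quadrant $Q$ define
\begin{equation*}
\phi(z)=\phi_0(z^2)+\chi(z),\qquad \chi(z)=-4\sum_{j\ge3}\beta_j\arg(z+x_j).
\end{equation*}
The function $\phi$ vanishes on the positive real axis and is real on the imaginary axis. We extend it to $\mathbf H$ by $\phi(-\overline z)=\overline{\phi(z)}$.

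This function is admissible. At the poles this follows from Lemma \ref{LE.KEY}(a), because $m_j=-1$ there. At infinity, with $s=\arg z$, the two summands behave as $2\pi s-4s^2$ and $2\pi s$. Their sum is $4s(\pi-s)=2c_\infty(\frac{\pi^2}4-\vartheta^2)$.

\subsection{Computation of $\mathcal E$}
The function $I(g,\phi)$ is symmetric in the imaginary axis. The map $w=z^2$ takes $Q$ onto $\mathbf H$ and transforms $g\,\overline{g'/g}\,dA(z)$ into $K'\overline{L'}\,dA(w)=\frac14\Delta\phi_0\,dA(w)$. The function $\chi$ is real and harmonic, and it vanishes on the positive axis.

Apply Green's formula in the preimage of $\mathbf H_\delta$, with $z=x+iy$. By Lemma \ref{LE.KEY}(a) the circular arcs contribute $o(1)$, and we obtain
\begin{equation}\label{EQ.GREEN}
\begin{split}
\frac{\mathcal I}2={}&\fp\int_{\mathbf H_\delta}\left(\frac14|\nabla\phi_0|^2-\frac{\pi^2}3|K'|^2\right)dA\\
&+\fp\int_0^{\delta^{-1/2}}\chi\left(\frac12\,\partial_x\Re\phi_0(z^2)+\frac14\,\partial_x\chi\right)\Big|_{z=iy}dy .
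\end{split}
\end{equation}
Green's formula also gives $\fp\int_{\mathbf H_\delta}|K'|^2dA=-\pi\sum c_jU_j$. Since $m_j=-1$ whenever $c_j\neq0$, we have
\begin{equation*}
-\frac{\pi^2}6c_jm_j(m_jU_j+c_ju_j)+\frac{\pi^2}3c_jU_j=\frac{\pi^2}6c_j\rho_j .
\end{equation*}

Now let $z=iy$. At $w=-y^2$ we have $V=0$, while $v=-\pi$ for $y<\frac15$ and $v=0$ for $y>\frac15$. Moreover
\begin{equation*}
\partial_xV(z^2)=2yG(-y^2),\qquad
\partial_x\chi=4\sum_{j\geq3}\frac{\beta_jy}{y^2+x_j^2}=-2\,\partial_x\Im B(z^2).
\end{equation*}
Hence $\partial_x\Re\phi_0(z^2)=-\partial_x\chi-4\pi yG(-y^2)\mathbf 1_{y<1/5}$. We also need the formula
\begin{equation*}
\int_0^T\arctan\frac ya\;\frac{y\,dy}{y^2+b^2}=\frac\pi2\log\frac T{a+b}+o(1),\qquad a,b>0,\quad T\to\infty,
\end{equation*}
which follows by differentiation in $a$. So the second line of \eqref{EQ.GREEN} equals
\begin{equation*}
-2\pi\sum_{i,j\ge3}\beta_i\beta_j\log(x_i+x_j)-\pi\mathcal R,\qquad
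\mathcal R=2\int_0^{1/5}\chi(iy)\,y\,G(-y^2)\,dy .
\end{equation*}
Together with Lemma \ref{LE.KEY}(b) this gives
\begin{equation}\label{EQ.E}
\begin{split}
\frac{\mathcal E}{2\pi}={}&\sum_j\rho_j\Lambda_j+\frac{\pi^2}6\sum_jc_j\rho_j+\sum_j\beta_j(v_jU_j+V_ju_j)
+\sum_{i\ne j}\beta_i\beta_j\log|X_i-X_j|\\
&-2\sum_{i,j\ge3}\beta_i\beta_j\log(x_i+x_j)+\frac{\pi^2}3\Big(2-\sum_jc_j^2\Big)-\mathcal R .
\end{split}
\end{equation}

\begin{table}[ht]
\centering
\small
\begin{tabular}{c|rrrrrr}
$j$&1&2&3&4&5&6\\\hline
$X_j$&$-1/25$&$0$&$1/81$&$9/100$&$1/9$&$1$\\
$m_j$&$1$&$1/2$&$-1$&$1$&$-1$&$-1$\\
$v_j/\pi$&$-1/2$&$-5/4$&$-1$&$-1$&$-1$&$0$\\
$V_j/\pi$&$0$&$0$&$0.02084$&$0.04167$&$0.05984$&$-0.46100$\\
$\beta_j/\pi$&$0$&$0$&$-0.02084$&$-0.04167$&$0.02350$&$-0.46100$\\
$U_j$&$0.23387$&$0.26296$&$0.07073$&$0.14501$&$-0.03050$&$0.00480$\\
$u_j$&$1.15075$&$0.96485$&$-5.37517$&$3.26356$&$-4.41352$&$0.07512$\\
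$\rho_j$&$-0.23387$&$-0.13148$&$0.29472$&$-0.14501$&$0.12987$&$0.08577$\\
$\Lambda_j$&$-0.3876$&$-0.3456$&$-0.5601$&$-0.5859$&$-0.7436$&$0.3383$
\end{tabular}
\medskip
\caption{The data for \eqref{EQ.E}. Decimals are rounded.}\label{TAB}
\end{table}

The entries of Table \ref{TAB} are finite sums of logarithms and dilogarithms of rational numbers. In order, the first six terms on the right of \eqref{EQ.E} equal
\begin{equation*}
-0.0116,\qquad 0.1241,\qquad 0.1446,\qquad 0.0402,\qquad -2.9916,\qquad 2.7465,
\end{equation*}
each with an error less than $10^{-3}$. So their sum exceeds $0.046$.

It remains to estimate $\mathcal R$. For $0<y<\frac15$ we have
\begin{equation*}
\chi(iy)\le4y\sum_{\beta_j<0}\frac{|\beta_j|}{x_j}<10y
\end{equation*}
and
\begin{equation*}
0\le y^2G(-y^2)\le\frac{y^2\left(\frac1{25}-y^2\right)}{y^2+\frac1{81}}\le\frac92\,y\left(\frac1{25}-y^2\right).
\end{equation*}
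Hence $\mathcal R\le20\cdot\frac92\cdot\frac1{2500}=0.036$. Therefore $\mathcal E>0$, and Theorem \ref{TH.1} follows from Lemma \ref{LE.POLES}. \qed

\begin{remark}
For the simplest splitting, $g(z)=\frac1{z-1}+\frac1{z+1}$, the same computation gives $\mathcal E=\pi^3(\frac23-\log2)$, which is slightly negative. Our test function adds four small negative poles near the zero of this $g$.
\end{remark}

\section{Proof of Lemma \ref{LE.KEY}}\label{SEC.PROOF}

\subsection{Part (a)}
By the Cauchy--Riemann equations,
\begin{equation*}
\partial\overline\partial(2Vv)=\Re(K'\overline{L'}),\qquad \partial\overline\partial(Vu-Uv)=\Im(K'\overline{L'}).
\end{equation*}
This gives the differential equation.

On $\mathbf R$, the functions $Vv$ and $\Im B$ are step functions which vanish to the left of $X_1$. Their jumps at $X_j$ are $\pi\beta_j$ and $-\pi\beta_j$. Hence $\Re\phi_0=0$ on $\mathbf R$. Near $X_j$ we have, up to smooth terms of size $O(r)$,
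\begin{equation}\label{EQ.LOCAL}
U=U_j+c_j\log r,\quad u=u_j+m_j\log r,\quad V=V_j+c_j\vartheta,\quad v=v_j+m_j\vartheta .
\end{equation}
So the main part of $\Re\phi_0$ is a quadratic polynomial in $\vartheta$, with leading coefficient $2c_jm_j$, which vanishes at $\pm\frac\pi2$. The argument at $\infty$ is the same.

From the definition of $\Lambda$,
\begin{equation}\label{EQ.IM}
d\Im\phi_0=2(u\,dV-U\,dv-d\Im R)=2\sum_j(c_ju-m_jU-\rho_j)\,d\Im\ell_j .
\end{equation}
This form vanishes along $\mathbf R$. By \eqref{EQ.LOCAL} the $j$-th coefficient is $O(r)$ near $X_j$, so $\nabla\Im\phi_0=O(|\log r|)$ there. At $\infty$ the coefficients are $O(\log|w|)$ and their sum is $O(1/|w|)$, so $\nabla\Im\phi_0=O(|w|^{-2}\log|w|)$. Thus $\Im\phi_0$ is continuous on $\overline{\mathbf H}\cup\{\infty\}$ and constant on the boundary. The constant is $0$, as one sees to the left of $X_1$.

\subsection{Part (b)}
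By (a), the integral of the Jacobian of $\phi_0$ over $\mathbf H_\delta$ is $o(1)$. So we may replace $\frac14|\nabla\phi_0|^2$ by $|\partial\overline{\phi_0}|^2$. Put $T=R-iB$. From \eqref{EQ.IM},
\begin{equation*}
\partial\overline{\phi_0}=\overline KL'-M',\qquad\text{where}\quad M'=LK'-T'.
\end{equation*}
The analytic function $F=KL-\Lambda+iB$ satisfies $F'=2LK'-T'$. Therefore
\begin{equation*}
|\partial\overline{\phi_0}|^2=\left(|KL'|^2-|LK'|^2\right)+\Re\left(F'\overline{T'}\right)-2\Re\left(\partial\overline{\phi_0}\,\overline{M'}\right).
\end{equation*}
Multiplied by $dA$, these three terms are the differentials of the forms
\begin{align*}
\Omega_1&=Uu(U\,dv-u\,dV)-U\,d(Vv^2)+u\,d(V^2v),\\
\Omega_2&=\sum_j\Re\big((\rho_j+i\beta_j)F\big)\,d\Im\ell_j,\\
\Omega_3&=-\Re\left(i\,\overline{\phi_0}\,d\overline M\right).
\end{align*}
For $\Omega_1$ this follows from the identity $dU\wedge dv=du\wedge dV$, which gives
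\begin{equation*}
d\Omega_1=(U^2+V^2)\,du\wedge dv-(u^2+v^2)\,dU\wedge dV .
\end{equation*}
For $\Omega_2$ and $\Omega_3$ use $dw\wedge d\overline w=-2i\,dA$.

All three forms vanish along $\mathbf R$, so by Stokes' theorem only the half-circles contribute. We will use the identities
\begin{equation}\label{EQ.F}
\begin{split}
\Re F&=Uu-\tfrac12\Re\phi_0-\Re\Lambda,\\
\Im F&=2Uv+\Im R+\Re B+\Im\phi_0 .
\end{split}
\end{equation}

On the large half-circle, $U$, $u$ and $\Re B$ are multiples of $\log\delta$, while $\Im R$ and $\Im\phi_0$ vanish, up to negligible errors. Since $\sum\rho_j=0$, the finite part of its contribution is zero.

On the half-circle about $X_j$, the angle $\vartheta$ decreases from $\frac\pi2$ to $-\frac\pi2$. To compute the finite part we use \eqref{EQ.LOCAL} with $\log r$ replaced by $0$. For $\Omega_1$ we obtain $\pi$ times
\begin{equation}\label{EQ.O1}
\begin{split}
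\rho_jU_ju_j&+U_j\left(c_jv_j^2+2m_jV_jv_j+\tfrac{\pi^2}4c_jm_j^2\right)\\
&-u_j\left(m_jV_j^2+2c_jV_jv_j+\tfrac{\pi^2}4c_j^2m_j\right).
\end{split}
\end{equation}
The mean of $\Re\phi_0$ over the half-circle is $-\frac{\pi^2}3c_jm_j$. By \eqref{EQ.F}, the form $\Omega_2$ gives $\pi$ times
\begin{equation}\label{EQ.O2}
-\rho_j\left(U_ju_j+\tfrac{\pi^2}6c_jm_j-\Lambda_j^*\right)
+\beta_j\Big(2U_jv_j+W_j+\sum_{i\ne j}\beta_i\log|X_i-X_j|\Big).
\end{equation}
Here $\Lambda_j^*$ is the limit of the mean of $\Re\Lambda$, and $W_j=-\pi(\sum_{i<j}\rho_i+\frac12\rho_j)$ is that of $\Im R$. Finally, the main part of $dM$ is $(c_jL-\rho_j+i\beta_j)\,i\,d\vartheta$, and $c_ju_j-\rho_j=m_jU_j$. So $\Omega_3$ gives $\pi$ times
\begin{equation}\label{EQ.O3}
-\tfrac{\pi^2}3c_jm_j^2U_j .
\end{equation}

Since $\pi\beta_j$ is the jump of $Vv$ at $X_j$ and $\sum\rho_j=0$, summation by parts yields
\begin{equation*}
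\sum_j\beta_jW_j=\sum_j\rho_j\left(V_jv_j+\tfrac{\pi^2}4c_jm_j\right).
\end{equation*}
Add \eqref{EQ.O1}, \eqref{EQ.O2} and \eqref{EQ.O3}, sum over $j$, and collect the coefficients of $U_j$ and $u_j$. This gives the formula in (b), with $\Lambda_j^*$ in place of $\Lambda_j$.

It remains to check that $\Lambda_j^*-\Lambda_j$ does not depend on $j$, which suffices because $\sum\rho_j=0$. With $l_{ik}=\log(X_k-X_i)$ we have
\begin{equation*}
d\Lambda=\sum_{i<k}(c_im_k-c_km_i)\,\omega_{ik},\qquad
\omega_{ik}=(\ell_i-l_{ik})\,d\ell_k-(\ell_k-l_{ik})\,d\ell_i .
\end{equation*}
Along $\mathbf R$, in the variable $t=\frac{w-X_i}{X_k-X_i}$,
\begin{equation*}
\Re\omega_{ik}=\log|t|\,d\log|1-t|-\log|1-t|\,d\log|t|=2\,d\mathcal L(t).
\end{equation*}
Here $\mathcal L$ is extended continuously by $\mathcal L(t)=-\mathcal L(\frac t{t-1})$ for $t<0$ and by $\mathcal L(t)=\frac{\pi^2}3-\mathcal L(\frac1t)$ for $t>1$, with $\mathcal L(0)=0$ and $\mathcal L(1)=\frac{\pi^2}6$.

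On the half-circle about $X_k$ we have $\Re\omega_{ik}=\pi\,d\vartheta$ in the limit, so the primitive decreases there by $\pi^2$, linearly in $\vartheta$. The other half-circles contribute nothing. Thus the primitive of $\Re\omega_{ik}$ which vanishes at $X_i$ has mean $2\lambda_{ik}(j)$ about $X_j$. \qed

\section{Weighted Bergman spaces and the proof of Theorem \ref{TH.2}}

\subsection{A limit operator}
Put $C_*=\liminf_{\alpha\to-1}C_{\alpha,p}$ and fix $0<\tau<1$. For $f_0(\zeta)\in L^p(\mathbf T)$ and $f_1(\zeta,\eta)\in L^p(\mathbf T^2)$ define
\begin{equation*}
g_0=P_+\Big(\tau f_0+(1-\tau)\int_{\mathbf T}f_1(\cdot,\eta)\Big),\qquad g_1=g_0+P^\eta f_1,
\end{equation*}
where $P^\eta$ keeps only the strictly positive powers of $\eta$.

\begin{lemma}\label{LE.TWO}
We have
\begin{equation*}
\tau\|g_0\|_p^p+(1-\tau)\|g_1\|_p^p\le C_*^p\left(\tau\|f_0\|_p^p+(1-\tau)\|f_1\|_p^p\right).
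\end{equation*}
\end{lemma}

\begin{proof}
By density we may assume that $f_0$ and $f_1$ are trigonometric polynomials. Choose integers $N=N(\alpha)$ with $N^{-(\alpha+1)}\to1-\tau$ as $\alpha\to-1$, and write $z=r\zeta$. The set $\{1-r^2<t\}$ has $A_\alpha$-measure $t^{\alpha+1}$. Hence $r\to1$ in measure, and the distribution of $r^N$ tends to $\tau\delta_0+(1-\tau)\delta_1$. Also, $(\zeta,\zeta^N)$ is independent of $r$ and becomes equidistributed on $\mathbf T^2$. Let
\begin{equation*}
f(r\zeta)=(1-r^N)f_0(\zeta)+r^Nf_1(\zeta,\zeta^N).
\end{equation*}
The projection $P_\alpha$ annihilates $h(r)\zeta^k$ for $k<0$. For $k\ge0$ it maps this function to $z^k\int hr^kdA_\alpha/\int r^{2k}dA_\alpha$. It follows that $P_\alpha f$ is a finite sum
\begin{equation*}
\sum_{j,l}\big(\hat g_1(j,l)+o(1)\big)z^{j+lN}.
\end{equation*}
Therefore $\int|f|^pdA_\alpha$ tends to $\tau\|f_0\|_p^p+(1-\tau)\|f_1\|_p^p$, and $\int|P_\alpha f|^pdA_\alpha$ tends to $\tau\|g_0\|_p^p+(1-\tau)\|g_1\|_p^p$.
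\end{proof}

\subsection{Proof of Theorem \ref{TH.2}}
By duality we may assume that $1<p<2$. We modify the classical test functions for $P_+$, which map the disk onto a sector (see \cite{HV.JFA}). Put
\begin{equation*}
M=\frac1{\sin\frac\pi p},\qquad \kappa=-\cos\frac\pi p,\qquad b=2\kappa M,\qquad
\Psi(F)=M^p|F+\kappa\overline F|^p-|F|^p .
\end{equation*}
On the rays $\arg F=\pm\frac\pi{2p}$ we have $M(F+\kappa\overline F)=|F|^{2-p}F^{p-1}$, so $\Psi$ vanishes there. Comparing derivatives with respect to $\arg F$ we get
\begin{equation}\label{EQ.PSI}
\Psi(F)=(b+o(1))\Re F^p\qquad\text{as}\quad|\arg F|\to\tfrac\pi{2p}.
\end{equation}

\emph{Step 1.} Let $H(\eta)=\big(\frac{1+\eta}{1-\eta}\big)^\gamma$ with $0<\gamma<\frac1p$. Put $\sigma=\frac\tau{1-\tau}(1+\kappa-\frac1M)$ and
\begin{equation*}
b'=(1-\tau)\int_{\mathbf T}\left(M^p|H+\kappa\overline H+\sigma|^p-|H|^p\right).
\end{equation*}
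We claim that $b'<b$ for suitable $\tau$ and $\gamma$.

Let $\gamma\to\frac1p$. By \eqref{EQ.PSI} we have $\int\Psi(H)\to b$. The change of the integrand caused by $\sigma$ is $O(1+|H|^{p-1})$, so its integral converges by dominated convergence. The limit is differentiable at $\sigma=0$, with derivative $pM\Re\int H^{p-1}=pM$. Hence
\begin{equation*}
\lim_{\gamma\to1/p}b'=b+\tau\big(pM(1+\kappa)-p-b\big)+o(\tau),\qquad\tau\to0 .
\end{equation*}
With $t=\frac\pi p-\frac\pi2\in(0,\frac\pi2)$, the coefficient of $\tau$ equals
\begin{equation*}
pM\sin t\left(\tan\frac t2-\frac{2t}\pi\right).
\end{equation*}
This is negative by the convexity of the tangent, which proves the claim. Fix such $\tau$ and $\gamma$.

\emph{Step 2.} Let $1<s<p$ and $0<\delta<1$. Let $F$ map $\mathbf U$ conformally onto the slit sector
\begin{equation*}
\left\{|\arg w|<\tfrac\pi{2s}\right\}\setminus[1,\infty),\qquad F(0)=\delta .
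\end{equation*}
The function $F^{2s}$ is rational, with two simple poles on $\mathbf T$. Since $2s>p$, we have $F\in H^p$.

Let $E\subset\mathbf T$ be the preimage of the slit and $m=\int_EF^p$. Then $m$ is at least the harmonic measure of the slit at the point $\delta$. By Hopf's lemma in the variable $w^s$, this measure is at least $c\delta^s$, with $c=c(s)>0$. So $m/\delta^p\to\infty$ as $\delta\to0$.

For $\zeta\notin E$ put $f_0=f_1=F+\kappa\overline F$. For $\zeta\in E$, where $F>0$, put
\begin{equation*}
f_0=\frac FM,\qquad f_1=F(\zeta)\left(H(\eta)+\kappa\overline{H(\eta)}+\sigma\right).
\end{equation*}
By the choice of $\sigma$, we have $\tau f_0+(1-\tau)\int f_1(\cdot,\eta)=F+\kappa\overline F$ on all of $\mathbf T$. Thus $g_0=F+\kappa\delta$, while $g_1=g_0$ off $E$ and $g_1=FH+\kappa\delta$ on $E$.

Both $F$ and, on $E$, the function $FH$ have nonnegative real part. So dropping $\kappa\delta$ can only decrease $|g_0|$ and $|g_1|$. Consequently
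\begin{equation*}
\Xi:=\tau\left(M^p\|f_0\|_p^p-\|g_0\|_p^p\right)+(1-\tau)\left(M^p\|f_1\|_p^p-\|g_1\|_p^p\right)\le\int_{\mathbf T\setminus E}\Psi(F)+b'm .
\end{equation*}
Off $E$ we have $|\arg F|=\frac\pi{2s}$. By \eqref{EQ.PSI} we can fix $s$ so close to $p$ that $\Psi(F)=b''\Re F^p$ off $E$, with a constant $b''>b'$. Since $\int_{\mathbf T}\Re F^p=\delta^p$, we obtain
\begin{equation*}
\Xi\le b''(\delta^p-m)+b'm .
\end{equation*}
This is negative for small $\delta$. By Lemma \ref{LE.TWO}, $C_*>M$. \qed

\end{document}
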